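\documentclass[aps,pra,amssymb,nofootinbib,twocolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,physics,dsfont}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathds{1}}
\newcommand{\EE}{\mathds{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DFS}{\mathrm{DFS}}

\begin{document}

\title{Sharp optimality factors for sequential GHZ strategies in noisy distributed multiparameter estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of $s$ signals by a network of qubit sensors exposed to strong, spatially correlated noise. Hamann, Sekatski and D\"ur proved that states in decoherence-free subspaces outperform the sequential use of GHZ states by a factor of at most 4. We show that the exact factor is $2s/(s+1)$. We then determine the factor against all adaptive strategies with fast control. It is $(1+o(1))\,s/(2\ln s)$ for white noise. For quasi-static noise it equals the squared projection constant of $s$-dimensional Euclidean space, which grows as $2s/\pi$. With $m$ noise sources it never exceeds $19\ln(m+1)$.
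\end{abstract}

\maketitle

\section{Introduction}

A network of entangled sensors can tell fields apart by their spatial shape. When a noise source has a different shape than the signal, a suitable GHZ state is blind to the former and still senses the latter with Heisenberg scaling. For one signal this is the best one can do~\cite{SWD}. For several signals it is natural to change the GHZ state from run to run. Such a sequential GHZ strategy needs only one kind of entangled state and a local readout, so one would like to know how much precision it gives away.

Hamann, Sekatski and D\"ur~\cite{HSD} showed that it gives away nothing inside the standard decoherence-free subspace (DFS), and at most a factor 4 against states in any affine DFS. They also found a network where the factor is $4/3$. This leaves two questions. The first is the true value of the factor. The second concerns strategies that remove the noise actively, by error correction or dynamical decoupling. These need not stay in any DFS, and the argument of Ref.~\cite{HSD} does not cover them.

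Here we answer both. For $s$ signals, the largest advantage over sequential GHZ strategies is
\begin{equation}\label{eq:summary}
\begin{aligned}
\gamma_{\rm pas}(s)&=\frac{2s}{s+1},\\
\gamma_{\rm wh}(s)&=(1+o(1))\frac{s}{2\ln s},\\
\gamma_{\rm qs}(s)&=\frac{4}{\pi}\,\frac{\Gamma(\frac s2+1)^2}{\Gamma(\frac{s+1}{2})^2}
\end{aligned}
\end{equation}
for passive protection, for arbitrary control against white noise, and for arbitrary control against quasi-static noise, respectively. In the setting of Ref.~\cite{HSD} the factor is thus always below 2, whereas no constant works against active protection. A large advantage, however, requires exponentially many noise sources. All upper bounds are matrix inequalities and hold for every weighting of the parameters.

In Sec.~\ref{sec:background} we review earlier work and fix the setting. Section~\ref{sec:methods} defines the three scenarios and collects the tools. The results are derived in Sec.~\ref{sec:results}, with the longer proofs in the appendices. Section~\ref{sec:example} treats a network of four sensors, and we conclude in Sec.~\ref{sec:conclusion}.

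\section{Background}\label{sec:background}

Spatially correlated noise can be removed from a sensor network by a DFS~\cite{SWD} or by error correction~\cite{LC,LZCJ}. Under Markovian noise, error correction is known to give the optimal Heisenberg coefficient for one parameter~\cite{ZZPJ} and for one function of many parameters~\cite{Abb}.

For several parameters, G\'orecki \textit{et al.}~\cite{GZJD} gave a semidefinite program for the best code, together with examples where a joint code beats separate codes. Conlon \textit{et al.}~\cite{Conlon} gave a semidefinite program for several functions in noiseless models with nuisance parameters. They also found a growing advantage over protocols that divide the interrogation time between the functions, as in Ref.~\cite{Bring}. These programs solve one instance at a time. Our question is the worst case over all networks, against a benchmark that may mix arbitrarily many GHZ states, each probed for the full time. Without noise this benchmark cannot be beaten. With noise, the best bounds on the factor that we know of are the values $4/3$ and $4$ of Ref.~\cite{HSD}.

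\subsection{The Fisher information matrix}

As in Ref.~\cite{HSD} we work in the regime of many repetitions. The quantum Fisher information matrix (QFIM) $\cF$ of the output state bounds the covariance of locally unbiased estimators by $\mathrm{Cov}\geq\cF^{-1}$. For a run of duration $T$ we write
\begin{equation}
J=\cF/4T^2
\end{equation}
and choose units with $T=1$. We use the standard fact that $v^\intercal Jv\leq\|\partial_v\Psi\|^2$ for any purification $\Psi$ of the output, where $\partial_v$ is the derivative in direction $v$. The Euclidean norm of a real vector is written $|\cdot|$.

\subsection{Setup}

A network consists of $n$ qubits, a real $s\times n$ signal matrix $S$ and a real $m\times n$ noise matrix $N$. The Hamiltonian is
\begin{equation}
H(t)=\sum_{a=1}^s\alpha_aG_a+\sum_{i=1}^m\beta_i(t)E_i,
\end{equation}
with $G_a=\sum_jS_{aj}\sigma_z^j$ and $E_i=\sum_jN_{ij}\sigma_z^j$. The $\alpha_a$ are to be estimated, and the $\beta_i$ are random and independent between runs. We evaluate $J$ at $\alpha=0$, since a known offset can be undone by control operations. On the basis state $\ket{x}$, $x\in\{\pm1\}^n$, the generators have eigenvalues $(Sx)_a$ and $(Nx)_i$.

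Effective labels in $[-1,1]^n$ arise from reduced couplings or, if the noise is constant during the run, from spin flips~\cite{SWD,HSD}. Our upper bounds hold for any fixed finite set of labels $x\in[-1,1]^n$. Our constructions use only $x\in\{\pm1\}^n$.

\subsection{Decoherence free subspaces}

The affine DFS with noise eigenvalues $\kappa$ is described by the polytope
\begin{equation}
\DFS_\kappa=\{k\in[-1,1]^n:\ Nk=\kappa\},
\end{equation}
and $\DFS=\DFS_0$ is the standard one. A sequential GHZ strategy draws $k\in\DFS$ at random in each run and probes $(\ket{k}+\ket{-k})/\sqrt2$. It has
\begin{equation}\label{eq:GHZ}
J_{\rm GHZ}=S\,\EE[kk^\intercal]\,S^\intercal,
\end{equation}
which local measurements attain~\cite{HSD}. These matrices form a compact convex set $\mathcal G$. By Carath\'eodory's theorem each of them needs only finitely many labels.

\subsection{Comparing sensing protocols}

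We define the \textit{advantage} of a matrix $J$ as
\begin{equation}
\gamma(J)=\inf\{g\geq0:\ J\leq gJ'\text{ for some }J'\in\mathcal G\}.
\end{equation}
If it is finite, a single GHZ strategy comes within the factor $\gamma(J)$ of the weighted variance $\tr W\cF^{-1}$ for all $W\geq0$.

\section{Methods}\label{sec:methods}

\subsection{General strategies}

A strategy prepares any state of the sensors and of noiseless ancillas. It interrupts the evolution finitely many times by instantaneous operations that do not depend on $\alpha$. These may include measurements and feedback. We consider three scenarios of strong noise.

\begin{itemize}
\item\textbf{Passive protection.} The noise is faster than the control. In each interval it destroys all coherence between different values of $Nx$. With a single interval this covers all the strategies of Ref.~\cite{HSD}, including those in affine DFS.

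\item\textbf{White noise.} Here $\beta$ is centered Gaussian with $\EE[\beta_i(t)\beta_j(t')]=\Omega\,\delta_{ij}\delta(t-t')$. The strategy may depend on $\Omega$, and we admit every limit point of $J$ as $\Omega\to\infty$.

\item\textbf{Quasi-static noise.} Here $\beta$ is constant within a run and centered Gaussian with covariance $\Omega\id$. We admit limit points in the same way.
\end{itemize}

Sending $\Omega\to\infty$ is equivalent to sending $T\to\infty$ at fixed noise, so $J$ is then the Heisenberg coefficient. A strategy whose output does not depend on the noise has the same $J$ for all $\Omega$ and is included. We denote by $\gamma_{\rm pas}(s)$, $\gamma_{\rm wh}(s)$ and $\gamma_{\rm qs}(s)$ the suprema of $\gamma(J)$ over all networks with $s$ signals and all $J$ of the respective scenario.

Each scenario contains the previous one. Measuring $Nx$ after every interval and discarding the outcome reproduces a passive strategy for any $\Omega$. White noise is the sum of its time average, which is quasi-static noise, and an independent remainder, which random controls can simulate.

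\subsection{Reduction to the trace}

We call a network \textit{normalized} if
\begin{equation}\label{eq:normalized}
|Sk|\leq\|k\|_\infty\quad\text{whenever }Nk=0.
\end{equation}
To prove $\gamma(J)\leq g$ for all networks with $s$ signals, it is enough to prove $\tr J\leq g$ for the normalized ones (Lemma~\ref{lem:trace}).

Our lower bounds use states of the form
\begin{equation}\label{eq:state}
\ket{0}-\ii c\sum_{a=1}^s\alpha_a\ket{a}+O(|\alpha|^2)
\end{equation}
with orthonormal $\ket0,\dots,\ket s$. They have $J=c^2\id$, and a projective measurement attains this (Appendix~\ref{app:run}). If $|Sk|\leq r$ on the DFS, then $\tr J_{\rm GHZ}\leq r^2$, and every $J\geq c^2\id$ has
\begin{equation}\label{eq:lower}
\gamma(J)\geq sc^2/r^2.
\end{equation}
The total variance improves by at least the same factor, because $\tr J_{\rm GHZ}^{-1}\geq s^2/r^2$.

\subsection{Codes and the spherical network}\label{sec:codes}

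We describe codes as in Ref.~\cite{GZJD}, specialized to diagonal generators. Positive semidefinite matrices $M_x$ on $\mathbb C^{s+1}$ with $\sum_xM_x=\id$ define an isometry $V=\sum_x\ket{x}\otimes\sqrt{M_x}$. For a diagonal operator $h$ one has $V^\dagger hV=\sum_xh(x)M_x$. Let $X_a=\ketbra{0}{a}+\ketbra{a}{0}$ and suppose that
\begin{equation}\label{eq:first}
V^\dagger G_aV=cX_a,\qquad V^\dagger E_iV=0.
\end{equation}
Then dynamical decoupling yields $J\geq c^2\id$ for quasi-static noise. If in addition
\begin{equation}\label{eq:second}
V^\dagger E_iE_jV\propto\id,
\end{equation}
error correction yields the same for white noise (Lemma~\ref{lem:run}).

Both active scenarios are settled by one family of networks. For $0<\delta\leq1$, let $U$ be a $\delta$-net of the unit sphere of $\RR^s$ with $|U|\leq(1+2/\delta)^s$. Assign $b$ sensors to each site $u\in U$, and let $\bar k_u$ be the mean of $k$ over them. The rows of $N$ are chosen to span the functionals
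\begin{equation}\label{eq:nu}
k\mapsto\sum_u\nu_u\bar k_u\quad\text{with}\quad\sum_u\nu_uu=0,
\end{equation}
and $Sk=(\sum_uuu^\intercal)^{-1}\sum_u\bar k_uu$. We call this the \textit{spherical network}.

Here $Nk=0$ means that $\bar k_u=u\cdot y$ for some $y$, and then $Sk=y$. Some $u\in U$ has $u\cdot y\geq(1-\delta^2/2)|y|$. Hence Eq.~\eqref{eq:lower} applies with
\begin{equation}\label{eq:r}
r=(1-\delta^2/2)^{-1}.
\end{equation}
Moreover, Eq.~\eqref{eq:first} holds as soon as
\begin{equation}\label{eq:linear}
\sum_x\bar x_uM_x=c\sum_au_aX_a\quad\text{for all }u\in U.
\end{equation}

\section{Results}\label{sec:results}

\subsection{Passive protection gains less than a factor two}

Consider a normalized network. If $k,k'\in\DFS_\kappa$, then $(k-k')/2\in\DFS$, as observed in Ref.~\cite{HSD}. So $S(\DFS_\kappa)$ has diameter at most 2. Jung's theorem~\cite{Jung} states that a subset of $\RR^s$ of diameter $D$ lies in a ball of radius $D\sqrt{s/(2s+2)}$. There are therefore centers $o_\kappa$ with
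\begin{equation}
|Sx-o_{Nx}|^2\leq\frac{2s}{s+1}\quad\text{for all labels }x.
\end{equation}
A phase that depends only on $Nx$ has no effect in the passive scenario. We may thus replace the eigenvalues $Sx$ of the signal generators by $Sx-o_{Nx}$. Lemma~\ref{lem:control}(i) then gives $\tr J\leq2s/(s+1)$.

To attain the bound, take one sensor for each $z\in\{\pm1\}^{s+1}$. For $y\in\RR^{s+1}$ define $k(y)_z=z\cdot y$, so that $\|k(y)\|_\infty=\|y\|_1$. Let $\Pi$ be the orthogonal projection onto $Y=\{y:\sum_iy_i=0\}\cong\RR^s$. Choose $N$ and $S$ with
\begin{equation}
\ker N=k(Y),\qquad Sk(y)=\sqrt2\,\Pi y.
\end{equation}
The positive and negative parts of $y\in Y$ each have $\ell_1$ norm $\|y\|_1/2$. Hence $|y|^2\leq\|y\|_1^2/2$, and the network is normalized.

The $s+1$ coordinate vectors $e_i$ give labels $k(e_i)\in\{\pm1\}^n$. Their differences lie in $\ker N$, so they belong to one affine DFS. In their equal superposition the signal generators have mean zero and covariance $\frac{2}{s+1}\id$. The evolved state therefore has the form \eqref{eq:state} with $c^2=2/(s+1)$, and Eq.~\eqref{eq:lower} matches the upper bound.\\

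\textbf{Result 1.} \textit{For every passively protected strategy there is a sequential GHZ strategy with $\cF\leq\frac{2s}{s+1}\cF_{\rm GHZ}$. For every $s$ this factor is attained by a state in an affine DFS, without ancillas or control. Thus $\gamma_{\rm pas}(s)=2s/(s+1)$.}\\

In particular, the value $4/3$ found in Ref.~\cite{HSD} is the largest possible one for two signals.

\subsection{The exact factor for quasi-static noise}\label{sec:static}

The upper bound takes three steps.

\begin{itemize}
\item[1.]\textbf{Regression.} By Lemma~\ref{lem:control}(ii) there is a distribution $p$ on the labels such that
\begin{equation}\label{eq:shift}
v^\intercal Jv\leq\EE_p(v\cdot Sx+w\cdot Nx)^2
\end{equation}
for all $v$ and $w$. Let $y=Sx-\Lambda Nx$ be the least-squares residual, that is, choose the matrix $\Lambda$ so that $\EE_p[Nx\,y^\intercal]=0$. Taking $w=-\Lambda^\intercal v$ gives
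\begin{equation}\label{eq:Sigma}
J\leq\Sigma:=\EE_p[yy^\intercal].
\end{equation}

\item[2.]\textbf{Return to the DFS.} The matrix $B=\EE_p[xy^\intercal]$ satisfies $NB=0$, $SB=\Sigma$ and $\|Bv\|_\infty\leq\EE_p|y\cdot v|$. In a normalized network, Eq.~\eqref{eq:normalized} with $k=Bv$ gives
\begin{equation}\label{eq:key}
|\Sigma v|\leq\EE_p|y\cdot v|.
\end{equation}

\item[3.]\textbf{Averaging.} Let $v$ be uniform on the unit sphere and put
\begin{equation}
\lambda_s:=s\,\EE|v_1|=\frac{2\,\Gamma(\frac s2+1)}{\sqrt\pi\,\Gamma(\frac{s+1}2)}.
\end{equation}
The mean of the left side of Eq.~\eqref{eq:key} is at least $\EE\,v^\intercal\Sigma v=\tr\Sigma/s$. The mean of the right side is $(\lambda_s/s)\EE_p|y|\leq(\lambda_s/s)\sqrt{\tr\Sigma}$. Hence $\tr J\leq\tr\Sigma\leq\lambda_s^2$.
\end{itemize}

For the lower bound take the spherical network with $b=1$, and use random hyperplane rounding~\cite{GW}. With $v$ uniform on the sphere, set $x_u(v)=\mathrm{sign}(u\cdot v)$, $f=(1,\sqrt s\,v)\in\RR^{s+1}$ and
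\begin{equation}
M_x=\EE\big[ff^\intercal\,1_{\{x(v)=x\}}\big].
\end{equation}
These matrices sum to $\id$. By parity, only the entries $(0,a)$ and $(a,0)$ of $\EE[ff^\intercal x_u]$ can be nonzero. By rotation invariance they equal $\sqrt s\,\EE|v_1|\,u_a$. So Eq.~\eqref{eq:linear} holds with $c=\lambda_s/\sqrt s$, and Eqs.~\eqref{eq:lower} and \eqref{eq:r} give
\begin{equation}\label{eq:qslower}
\gamma(J)\geq(1-\delta^2/2)^2\lambda_s^2.
\end{equation}
Letting $\delta\to0$ completes the argument.\\

\textbf{Result 2.} \textit{For every $J$ of the quasi-static scenario there is a sequential GHZ strategy with $J\leq\lambda_s^2J_{\rm GHZ}$. No smaller factor holds for all networks. Thus $\gamma_{\rm qs}(s)=\lambda_s^2$.}\\

The number $\lambda_s$ is known as the projection constant of Euclidean $\RR^s$~\cite{Grunbaum}. It satisfies $2s/\pi\leq\lambda_s^2\leq s$ and $\lambda_s^2\sim2s/\pi$. The first values of the two exact factors are
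\begin{center}
\begin{tabular}{c|cccccc}
$s$&1&2&3&4&5&6\\\hline
$\gamma_{\rm pas}$&1&$4/3$&$3/2$&$8/5$&$5/3$&$12/7$\\
$\gamma_{\rm qs}$ (rounded)&1&1.62&2.25&2.88&3.52&4.15
\end{tabular}
\end{center}
So a factor 4 holds in all three scenarios if and only if $s\leq5$.

\subsection{White noise costs a logarithm}

For white noise the second condition \eqref{eq:second} matters. We again proceed in three steps.

\begin{itemize}
\item[1.]\textbf{Reduction to codes.} As $\Omega\to\infty$, no adaptive strategy has a larger $\tr J$ than the best exact error-correcting code (Lemma~\ref{lem:codes}).

\item[2.]\textbf{Bound for codes.} In a normalized network, the $d$-th largest eigenvalue of $J$ for any code is at most $(1+o(1))/(2\ln d)$. Summing over $d$ bounds the trace (Lemma~\ref{lem:hermite}).

\item[3.]\textbf{Construction.} The spherical network has codes that satisfy Eqs.~\eqref{eq:first} and \eqref{eq:second} with $2c^2\ln s$ as close to 1 as desired, for small $\delta$ and large $s$ (Lemma~\ref{lem:construction}).
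\end{itemize}

Steps 1 and 2 with Lemma~\ref{lem:trace} give the upper bound. Step 3 with Eqs.~\eqref{eq:lower} and \eqref{eq:r} gives the lower bound, on taking first $s\to\infty$ and then $\delta\to0$.\\

\textbf{Result 3.} \textit{Under strong white noise, the largest advantage of adaptive strategies over sequential GHZ strategies is $\gamma_{\rm wh}(s)=(1+o(1))\,s/(2\ln s)$ as $s\to\infty$.}

\subsection{Few noise sources allow only a small advantage}

The spherical network has exponentially many noise sources. This is unavoidable. In Lemma~\ref{lem:few} we turn the matrix $B$ of Sec.~\ref{sec:static} into a GHZ strategy at a loss logarithmic in $m$. Conversely, the spherical network with $\delta=1$ and $b=1$ has at most $3^s$ sensors and noise sources, and Eq.~\eqref{eq:qslower} gives it an advantage of at least $s/2\pi$.\\

\textbf{Result 4.} \textit{In a network with $m\geq1$ noise sources, $\gamma(J)\leq19\ln(m+1)$ in all three scenarios, for any number of sensors and signals. For quasi-static noise, the largest advantage with at most $s$ signals and at most $m$ noise sources is $\Theta(\min\{s,\ln(m+1)\})$.}

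\section{Example}\label{sec:example}

Four sensors suffice to exceed the passive limit. Put them on a circle at angles $\varphi_j=j\pi/4$, $j=0,\dots,3$. The signals have profiles $\frac12\cos\varphi$ and $\frac12\sin\varphi$, and the noise fields have profiles $\cos3\varphi$ and $\sin3\varphi$. With $u_j=(\cos\varphi_j,\sin\varphi_j)$, the kernel of $N$ consists of the vectors $k_j=u_j\cdot y$, and on it $Sk=y$.

\subsection{Best GHZ strategy}

In terms of $y$, the DFS is a regular octagon of inradius 1. Therefore $\tr J_{\rm GHZ}\leq1/\cos^2(\pi/8)$. Probing the vertices at equal rates attains this and minimizes the total variance, with
\begin{equation}
J_{\rm GHZ}=(2-\sqrt2)\,\id\approx0.586\,\id.
\end{equation}
By Result 1, passive protection can improve on it by at most $4/3$.

\subsection{A decoupled strategy}

For $\vartheta_l=(2l+1)\pi/8$, $l=0,\dots,7$, the labels $x^{(l)}_j=\mathrm{sign}\cos(\varphi_j-\vartheta_l)$ are distinct. The states
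\begin{align*}
\ket0&=\tfrac1{\sqrt8}\textstyle\sum_l\ket*{x^{(l)}},\\
\ket1&=\tfrac12\textstyle\sum_l\cos\vartheta_l\ket*{x^{(l)}},\\
\ket2&=\tfrac12\textstyle\sum_l\sin\vartheta_l\ket*{x^{(l)}}
\end{align*}
are orthonormal and need no ancilla. Compressed to their span, $\sigma_z^j$ becomes $c(\cos\varphi_jX_1+\sin\varphi_jX_2)$ with
\begin{equation}
c=\frac1{2\sqrt8}\sum_l|\cos\vartheta_l|=\cos\frac\pi8.
\end{equation}
So Eq.~\eqref{eq:first} holds, and fast reflections about this span give $J\geq c^2\id\approx0.854\,\id$ under quasi-static noise. The total variance improves by the factor $(3+2\sqrt2)/4\approx1.457>4/3$.

\section{Conclusion}\label{sec:conclusion}

We have determined how far sequential GHZ strategies can be from optimal under strong correlated noise. Against passive protection the factor is exactly $2s/(s+1)$, which replaces the factor 4 of Ref.~\cite{HSD}. Against arbitrary control it is asymptotically $s/(2\ln s)$ for white noise and exactly $\lambda_s^2$ for quasi-static noise. For one signal all three factors equal 1, so their separation is a multiparameter effect. In all cases the loss is at most logarithmic in the number of noise sources.

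The results concern local estimation, and the active strategies assume ideal fast control. Two questions about white noise remain open. One is the exact value of $\gamma_{\rm wh}(s)$ for small $s\geq2$. The other is the dependence on $m$, which our bounds place between order $\ln m/\ln\ln m$ and order $\ln m$.

\appendix
\onecolumngrid
\section*{Appendix}

\section{Bounds on the QFIM}

\subsection{Reduction to the trace}

\begin{lemma}\label{lem:trace}
Fix a scenario and $g>0$. If $\tr J\leq g$ for all normalized networks with $s$ signals, then $\gamma(J)\leq g$ for all networks with $s$ signals.
\end{lemma}
\begin{proof}
Suppose that $\gamma(J)>g$. Then $J$ lies outside the closed convex set $\{gJ'-Z:J'\in\mathcal G,\ Z\geq0\}$. A separating functional is bounded above on this set, so it is given by a positive semidefinite matrix $R^\intercal R$. Thus
\begin{equation}
\tr RJR^\intercal>g\max_{k\in\DFS}|RSk|^2.
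\end{equation}
Rescale $R$ so that the maximum is at most 1 and the left side exceeds $g$. This is also possible when the maximum is zero. The network $(RS,N)$ is then normalized, and the same strategies yield the matrix $RJR^\intercal$ for it. This contradicts the assumption.
\end{proof}

\subsection{Strategies with control}

Part (i) below is the argument of Boixo \textit{et al.}~\cite{Boixo}; see Refs.~\cite{Conlon,Pedroni} for multiparameter versions. Part (ii) shifts the noise variable in the purification, as is done for phase diffusion in Ref.~\cite{Escher}.

\begin{lemma}\label{lem:control}
(i) Let a parameter $\theta$ enter a strategy through the Hamiltonian term $\theta h$ with $h$ diagonal. Then the output has a purification with $\|\partial_\theta\Psi\|^2\leq\EE_ph(x)^2$ at $\theta=0$. Here $p$ is the time-averaged distribution of the labels at $\theta=0$, which does not depend on $h$.

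(ii) For every $J$ of the quasi-static scenario there is a distribution $p$ such that Eq.~\eqref{eq:shift} holds for all $v$ and $w$.
\end{lemma}
\begin{proof}
(i) Purify the input and all $\theta$-independent operations. Let $\Psi_l$ be the state at the start of the $l$-th interval, which has length $\tau_l$. The product rule and $\sum_l\tau_l=1$ give
\begin{equation}
\|\partial_\theta\Psi\|^2\leq\Big(\sum_l\tau_l\|h\Psi_l\|\Big)^2\leq\sum_l\tau_l\|h\Psi_l\|^2=\EE_ph(x)^2.
\end{equation}

(ii) Let $\varphi$ be the density of $\beta$ and $\Psi(\alpha,\beta)$ the purified output for given $\beta$. The vector-valued function $\beta\mapsto\sqrt{\varphi(\beta+\theta w)}\,\Psi(\theta v,\beta+\theta w)$ purifies the output at $\alpha=\theta v$. Its derivative has two terms, and their cross term vanishes because $\Psi$ is normalized. We have $\int(\partial_w\sqrt\varphi)^2=|w|^2/4\Omega$. Applying (i) for each $\beta$ gives
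\begin{equation}
v^\intercal J_\Omega v\leq\frac{|w|^2}{4\Omega}+\EE_{p_\Omega}(v\cdot Sx+w\cdot Nx)^2,
\end{equation}
where $p_\Omega$ is also averaged over $\beta$ and does not depend on $v$ or $w$. Pass to a subsequence along which $J_\Omega\to J$ and $p_\Omega$ converges.
\end{proof}

\section{Running a code}\label{app:run}

The readout is the usual one for pure states~\cite{Matsumoto}. Take a real orthogonal matrix $O$ of size $s+1$ with all $O_{l0}\neq0$, and measure in the basis $O_{l0}\ket0-\ii\sum_aO_{la}\ket a$. To first order, the state \eqref{eq:state} has amplitudes $O_{l0}+c\sum_aO_{la}\alpha_a$. The classical Fisher matrix is therefore $4c^2\id$.

The next lemma applies dynamical decoupling~\cite{VKL} and error correction~\cite{KL,ZZPJ} in the standard way. A condition like Eq.~\eqref{eq:first} is used to remove nuisance generators in Ref.~\cite{Abb}.

\begin{lemma}\label{lem:run}
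If Eq.~\eqref{eq:first} holds, the quasi-static scenario contains a matrix $J\geq c^2\id$. If Eq.~\eqref{eq:second} holds too, so does the white-noise scenario. In both cases the classical Fisher matrix of the above outcomes tends to $4c^2\id$.
\end{lemma}
\begin{proof}
Let $P=VV^\dagger$, start in $V\ket0$ and fix $\Omega$. For quasi-static noise apply the reflection $2P-\id$ after each of $2L$ equal intervals. By the Trotter formula, the evolution tends as $L\to\infty$ to the one generated by $PHP+(\id-P)H(\id-P)$. On the code this generator is $c\sum_a\alpha_aX_a$ for every $\beta$. Dominated convergence allows us to average over $\beta$.

White noise has Lindblad operators $\sqrt\Omega E_i$. If $PE_iP\propto P$ and $PE_iE_jP\propto P$, there is a recovery into the code such that evolution for a time $\tau$ followed by recovery maps a code state $\rho$ to $\rho-\ii\tau[\sum_a\alpha_aPG_aP,\rho]+O(\tau^2)$~\cite{ZZPJ}. We apply it after each of $L$ equal intervals.

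In both cases the output tends to $V\exp(-\ii c\sum_a\alpha_aX_a)\ket0$ for every $\alpha$. Its second derivatives in $\alpha$ are bounded uniformly in $L$, so the first derivatives converge as well. The $s+1$ outcomes have positive limiting probabilities at $\alpha=0$, so their Fisher matrix tends to $4c^2\id$. Choose $L$ large enough for each $\Omega$ and take a limit point of the bounded matrices $J_\Omega$.
\end{proof}

\section{Upper bound for white noise}

In this appendix a \textit{code} is a projector $P$ on the sensors and a finite-dimensional ancilla with $PE_iP\propto P$ and $PE_iE_jP\propto P$. For a unit vector $\psi$ in the code put $\phi_a=(P-\ketbra{\psi})G_a\psi$. The corrected evolution has $J_{ab}=\mathrm{Re}\braket{\phi_a}{\phi_b}$. For a given network, let $K$ be the supremum of $\sum_a\|\phi_a\|^2$ over all codes and all $\psi$.

\subsection{Step 1: Reduction to codes}

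The proof adapts an idea of Maassen and K\"ummerer~\cite{MK}: along quantum trajectories the mean purity increases, except on subspaces about which the record reveals nothing. We apply it to the Gram matrix of the state and its derivatives.

\begin{lemma}\label{lem:codes}
Every $J$ of the white-noise scenario satisfies $\tr J\leq K$.
\end{lemma}
\begin{proof}
Let $\Omega\geq1$. Below, $C$ and the constants in $O(\cdot)$ depend only on the network and its set of labels.

\textit{Unraveling.} Put $E_0=\id$. Let $L_r$ run over the operators $(E_i\pm E_j)/\sqrt{4(m+1)}$, for both signs and all ordered pairs $0\leq i,j\leq m$. Their squares span all $E_i$ and $E_iE_j$, and $\sum_r(L_r(x)-L_r(x'))^2=|N(x-x')|^2$. During a time $\tau$ the noise multiplies $\ketbra{x}{x'}$ by $e^{-\Omega\tau|N(x-x')|^2/2}$. It therefore has the Kraus operators
\begin{equation}
F_{\bm n}=\prod_r\frac{(\sqrt{\Omega\tau}L_r)^{n_r}}{\sqrt{n_r!}}\,e^{-\Omega\tau L_r^2/2},\qquad n_r=0,1,2,\dots
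\end{equation}
Purify the input and the controls, and subdivide the evolution into steps of length $\tau_l\leq\Omega^{-2}$. Signal and noise commute, so a step consists of the signal, then the noise, then a control isometry. Each history of Kraus operators defines an unnormalized branch $\psi(\alpha)$. We track $\psi_0=\psi(0)$ and $\psi_a=\ii\partial_a\psi(0)$.

A branch may be multiplied by an $\alpha$-dependent phase without changing the output. We use this to let the signal act as
\begin{equation}\label{eq:signalstep}
\psi_a\to\psi_a+\tau(G_a-\bar G_a)\psi_0,\qquad\bar G_a=\bra{\psi_0}G_a\ket{\psi_0}/\|\psi_0\|^2,
\end{equation}
with $\bar G_a=0$ if $\psi_0=0$. Define the matrices $A_{\mu\nu}=\braket{\psi_\mu}{\psi_\nu}$ and $A^r_{\mu\nu}=\bra{\psi_\mu}L_r^2\ket{\psi_\nu}$ for $0\leq\mu,\nu\leq s$, and
\begin{gather}
w=\tr A,\qquad Z=\sum_{a\geq1}\|\psi_a\|^2,\qquad\Phi=\frac{\|A\|_2^2}{w},\\
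D=\frac1w\sum_r\Big\|A^r-\frac{\tr A^r}{w}A\Big\|_2^2,\qquad R=\mathrm{Re}\sum_{a\geq1}\bra{\psi_a}(G_a-\bar G_a)\ket{\psi_0}.
\end{gather}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and branches with $w=0$ are dropped. We write $\langle\cdot\rangle$ for the sum over branches.

The direct sum of the branches purifies the output, so $\tr J_\Omega\leq\langle Z\rangle$ at the end of the run. Noise and controls preserve $\langle A\rangle$, and $\langle A_{00}\rangle=1$ throughout. The signal changes $\sqrt{\langle Z\rangle}$ by at most $C\tau$ per step. Hence $\langle w\rangle\leq C$ at all times.

\textit{The defect $D$ is small on average.} The function $\Phi$ lies in $[0,w]$ and is Lipschitz on positive semidefinite matrices. The signal therefore changes it by $O(\tau w)$, and the controls leave it unchanged. The noise splits $A$ into matrices $A_{\bm n}$ with traces $w_{\bm n}$ and sum $A$. Expanding the square shows that
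\begin{equation}\label{eq:purity}
\sum_{\bm n}\Phi(A_{\bm n})-\Phi(A)=\sum_{\bm n}\frac1{w_{\bm n}}\Big\|A_{\bm n}-\frac{w_{\bm n}}wA\Big\|_2^2.
\end{equation}
For a single jump of type $r$ we have $A_{\bm n}=\Omega\tau[A^r+O(\Omega\tau w)]$ and $w_{\bm n}\leq C\Omega\tau w$. Keeping only these terms, Eq.~\eqref{eq:purity} is at least $\Omega\tau D/C-C\Omega^2\tau^2w$. We sum over branches and steps, and use $0\leq\langle\Phi\rangle\leq C$ and $\Omega^2\sum_l\tau_l^2\leq1$. This gives
\begin{equation}\label{eq:defect}
\sum_l\tau_l\langle D\rangle_l\leq C/\Omega,
\end{equation}
where the index $l$ refers to the moment between signal and noise in step $l$.

\textit{A small defect limits the growth.} If $D=0$, the projector $P$ onto the span of the $\psi_\mu$ satisfies $PL_r^2P\propto P$ for all $r$, so it is a code. Inserting $P$ into $R$ and using the Cauchy--Schwarz inequality gives $R\leq\sqrt{KA_{00}Z}$.

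The quantities $w,A_{00},Z,D,R$ depend only on the finitely many positive semidefinite matrices $(A_x)_{\mu\nu}=\bra{\psi_\mu}(\ketbra{x}\otimes\id)\ket{\psi_\nu}$. They are homogeneous of degree one and continuous. For $R$ at $\psi_0=0$, continuity holds because $\bar G_a$ is bounded. The tuples $(A_x)$ with $w=1$ form a compact set, and each is realized by the vectors $\psi_\mu=\sum_x\ket x\otimes\sqrt{A_x}\ket\mu$. On the compact subset where $R\geq\sqrt{KA_{00}Z}+\epsilon$, the defect is thus bounded away from zero. So for every $\epsilon>0$ there is a constant $C_\epsilon$, independent of $\Omega$ and of the strategy, with
\begin{equation}\label{eq:growth}
R\leq\sqrt{KA_{00}Z}+\epsilon w+C_\epsilon D.
\end{equation}

\textit{Summation.} Write $Z_l=\langle Z\rangle_l$, with $Z_0=0$. Equation~\eqref{eq:signalstep} implies $Z_l-Z_{l-1}\leq2\tau_l\langle R\rangle_l$. Also $\langle\sqrt{A_{00}Z}\rangle_l\leq\sqrt{Z_l}\leq\sqrt{Z_{l-1}}+C\tau_l$. By Eqs.~\eqref{eq:defect} and \eqref{eq:growth},
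\begin{equation}
Z_l\leq Z_{l-1}+2\tau_l\sqrt{KZ_{l-1}}+\eta_l,\qquad\eta_l\geq0,\qquad\eta:=\sum_l\eta_l\leq C\big(\epsilon+C_\epsilon\Omega^{-1}+\Omega^{-2}\big).
\end{equation}
The numbers $Y_l=Z_l+\sum_{j>l}\eta_j$ then satisfy $Y_0=\eta$ and $\sqrt{Y_l}\leq\sqrt{Y_{l-1}}+\tau_l\sqrt K$. Hence $\tr J_\Omega\leq(\sqrt K+\sqrt\eta)^2$. Let $\Omega\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Step 2: Bound for codes}

Let $h_j$ be the Hermite polynomials, orthonormal for the standard Gaussian measure. We use the Hermite expansion in the following form. For a square-integrable function $z$ of a standard Gaussian vector $g\in\RR^d$ there are symmetric tensors $z_j$ of order $j$, depending linearly on $z$, such that
\begin{equation}\label{eq:hermite}
\sum_{j\geq0}\|z_j\|_2^2=\EE z(g)^2,\qquad\EE[z(g)h_j(\theta\cdot g)]=\langle z_j,\theta^{\otimes j}\rangle\quad\text{for }|\theta|=1.
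\end{equation}

\begin{lemma}\label{lem:hermite}
In a normalized network, $K\leq(1+o(1))\,s/(2\ln s)$, where the $o(1)$ depends only on $s$.
\end{lemma}
\begin{proof}
Fix a code and $\psi$. Rotate the parameters so that $J=\mathrm{diag}(\sigma_1^2,\dots,\sigma_s^2)$ with $\sigma_1\geq\dots\geq\sigma_s\geq0$. The network stays normalized. Fix $d$ with $\sigma_d>0$.

\textit{Real coordinates.} Expand $\psi,\phi_1/\sigma_1,\dots,\phi_d/\sigma_d$ in a product basis, and treat real and imaginary parts as separate coordinates $\omega$. This gives real functions $f_0,f_1,\dots,f_d$ of $\omega$, and each $\omega$ carries a label $x=x(\omega)$. Call $\xi$ a \textit{noise function} if it is a linear combination of the $(Nx)_i$. For $1\leq a,b\leq d$ and noise functions $\xi,\xi'$, the definitions give
\begin{gather}
\sum_\omega f_\mu f_\nu=\delta_{\mu\nu},\qquad\sum_\omega f_0f_a\big[(Sx)_a+\xi\big]=\sigma_a,\label{eq:real1}\\
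\sum_\omega f_af_b\,\xi\xi'=\delta_{ab}\sum_\omega f_0^2\,\xi\xi'.\label{eq:real2}
\end{gather}

\textit{A bounded function.} Regard $\RR^d$ as the first $d$ coordinates of $\RR^s$. By Eq.~\eqref{eq:normalized} and the Hahn--Banach theorem, for every $g\in\RR^d$ there is $\ell\in\RR^n$ such that $\|\ell\|_1\leq|g|$ and $\ell-S^\intercal g$ lies in the row space of $N$. Let $\ell(g)$ be the choice of least Euclidean norm. It is odd in $g$, and it is semialgebraic and hence measurable. Put $z(\omega,g)=\ell(g)\cdot x(\omega)$. Then $|z|\leq|g|$, and $z-g\cdot Sx$ is a noise function for each $g$. Taking for $g$ the $a$-th unit vector in Eq.~\eqref{eq:real1} shows that $\sigma_a\leq1$.

Now let $g$ be standard Gaussian and expand $z(\omega,\cdot)$ as in Eq.~\eqref{eq:hermite}. We have $z_0=0$ and $\sum_j\|z_j\|_2^2\leq d$. The entry $a$ of $z_1$ is $(Sx)_a$ plus a noise function, and for $j\geq2$ all entries of $z_j$ are noise functions.

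Write $f=(f_1,\dots,f_d)$ and $\theta=f/|f|$, with any unit vector $\theta$ where $f=0$. Define
\begin{equation}
q(t)=\sum_\omega f_0\,|f|\;\EE\big[z(\omega,g)\,\big|\,\theta(\omega)\cdot g=t\big].
\end{equation}
Since $\sum_\omega|f_0||f|\leq\sqrt d$,
\begin{equation}\label{eq:qbound}
|q(t)|\leq\sqrt{d(d+t^2)}.
\end{equation}

\textit{The function $q$ is nearly linear.} Its Hermite coefficients are $q_j=\sum_\omega f_0|f|\langle z_j,\theta^{\otimes j}\rangle$. Thus $q_0=0$, and Eq.~\eqref{eq:real1} gives $q_1=\sum_{a\leq d}\sigma_a\geq d\sigma_d$. For $j\geq2$, let $I$ run over the last $j-1$ tensor indices. Two applications of the Cauchy--Schwarz inequality, followed by Eq.~\eqref{eq:real2}, give
\begin{equation}
q_j^2\leq\sum_\omega\langle z_j,f\otimes\theta^{\otimes(j-1)}\rangle^2\leq\sum_\omega\sum_I\Big(\sum_af_a\,(z_j)_{aI}\Big)^2=\sum_\omega f_0^2\,\|z_j\|_2^2.
\end{equation}
Summing over $j\geq2$ yields $\EE(q(t)-q_1t)^2\leq d$ for standard Gaussian $t$.

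\textit{Comparison.} For large $d$, the interval $[\sqrt{2\ln d}-2,\sqrt{2\ln d}-1]$ has Gaussian measure at least $e^{\sqrt{2\ln d}}/(d\sqrt{2\pi e})$. It therefore contains a point $t$ with
\begin{equation}
(q(t)-q_1t)^2\leq d^2\sqrt{2\pi e}\;e^{-\sqrt{2\ln d}}=o(d^2).
\end{equation}
With Eq.~\eqref{eq:qbound} we get $d\sigma_dt\leq q_1t\leq(1+o(1))d$. Hence $\sigma_d^2\leq(1+o(1))/(2\ln d)$, where the $o(1)$ depends only on $d$. Together with $\sigma_d\leq1$ and $\sum_{d=2}^s1/\ln d\sim s/\ln s$, this proves the lemma.
\end{proof}

\section{Construction of a code for white noise}

\begin{lemma}\label{lem:construction}
Fix an integer $b\geq3$ and let $\delta=2/b$. As $s\to\infty$, the spherical network has a code that satisfies Eqs.~\eqref{eq:first} and \eqref{eq:second} with
$$c^2=(1+o(1))\,\frac{(1-\delta)^4}{1+\delta}\,\frac1{2\ln s}.$$
\end{lemma}
\begin{proof}
Constants may depend on $\delta$. We first construct three random pairs $(M,k)$, where $M\geq0$ is a matrix of size $s+1$ and $k\in[-1,1]^U$. Writing $\langle\cdot\rangle$ for the sum of the three expectations, we will obtain
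\begin{equation}\label{eq:goals}
\langle M\rangle=w\id,\qquad\langle Mk_u\rangle=c_1\sum_au_aX_a,\qquad\langle M(\nu\cdot k)(\nu'\cdot k)\rangle\propto\id
\end{equation}
for all $\nu,\nu'$ as in Eq.~\eqref{eq:nu}. The first pair carries the signal. The other two have vanishing weight and make the last condition exact.

Throughout, $g\in\RR^s$ is standard Gaussian. For $u,u'\in U$ we put
\begin{equation}
\rho=u\cdot u',\qquad T_1=uu^\intercal+u'u'^\intercal,\qquad T_2=(u-u')(u-u')^\intercal.
\end{equation}
We use the Gaussian identities
\begin{gather}
\EE[(gg^\intercal-\id)F(g)]=\EE[\nabla\nabla^\intercal F(g)],\qquad\EE[(gg^\intercal-\id)\cos(v\cdot g)]=-vv^\intercal e^{-|v|^2/2},\\
\EE[h_j(u\cdot g)h_l(u'\cdot g)]=\delta_{jl}\rho^j,\qquad h_j'=\sqrt j\,h_{j-1}.
\end{gather}

\textit{First pair.} Fix a smooth odd function $\chi:\RR\to[-1,1]$ that equals $t$ for $|t|\leq1-\delta$ and is constant for $t\geq2$. Put $t_0=\sqrt{2(1+\delta)\ln s}$ and $c_0=(1-\delta)/t_0$, and let
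\begin{equation}
M=\begin{pmatrix}1&g^\intercal\\g&gg^\intercal\end{pmatrix},\qquad k_u=\chi(c_0\,u\cdot g).
\end{equation}
Then $\EE M=\id$ and $\EE[Mk_u]=c_1\sum_au_aX_a$, where $c_1=c_0\,\EE\chi'(c_0g_1)=(1+o(1))c_0$.

Since $\nu$ annihilates linear functions of $u$, we have $\nu\cdot k=\sum_u\nu_u\phi(u\cdot g)$ with $\phi(t)=\chi(c_0t)-c_0t$. Write $\phi=\sum_j\phi_jh_j$. By parity, $\EE[M\phi(u\cdot g)\phi(u'\cdot g)]$ is a multiple of $\id$ plus $0\oplus\Delta_1$, where
\begin{equation}\label{eq:Delta1}
\Delta_1=\EE[(gg^\intercal-\id)\phi(u\cdot g)\phi(u'\cdot g)]=(D_1+D_2)T_1-D_2T_2
\end{equation}
and
\begin{align}
D_1(\rho)&=\EE[\phi''(u\cdot g)\phi(u'\cdot g)]=\sum_j\sqrt{(j+1)(j+2)}\,\phi_j\phi_{j+2}\,\rho^j,\\
D_2(\rho)&=\EE[\phi'(u\cdot g)\phi'(u'\cdot g)]=\sum_j(j+1)\phi_{j+1}^2\,\rho^j.
\end{align}
The function $\phi$ vanishes on $[-t_0,t_0]$, and its first three derivatives are bounded uniformly in large $s$. Therefore
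\begin{equation}
\eta:=\sum_j(j+1)^3\phi_j^2\leq C\sum_{l=0}^3\EE\,\phi^{(l)}(g_1)^2=O(e^{-t_0^2/2})=O(s^{-1-\delta}).
\end{equation}
Write $[F]_j$ for the coefficient of $\rho^j$ in a power series $F$. From $\phi_j^2\leq\eta/(j+1)^3$ we get
\begin{equation}\label{eq:coeff}
|[D_1]_j|\leq\frac{2\eta}{(j+2)^2},\qquad0\leq[D_2]_j\leq\frac{\eta}{(j+2)^2},\qquad|[e^{1-\rho}D_2]_j|\leq\frac{5e^2\eta}{(j+2)^2}.
\end{equation}
The last bound uses $j+2\leq(j-l+2)(l+1)$ for $0\leq l\leq j$, and $\sum_l(l+1)^2/l!=5e$. We set $\epsilon=50\eta$.

\textit{Second pair.} Let $y\geq0$ have density $2(1+y)^{-3}$, let $\vartheta$ be uniform on $[0,2\pi]$, and let $g,y,\vartheta$ be independent. Put
\begin{equation}
M=\epsilon\big[|g|^2\id-0\oplus(gg^\intercal-\id)\big]\geq0,\qquad k_u=\cos\big(\sqrt{1+y}\;u\cdot g+\vartheta\big).
\end{equation}
Then $\EE M=\epsilon s\id$ and $\EE[Mk_u]=0$. Averaging first over $\vartheta$ shows that $\EE[Mk_uk_{u'}]$ is a multiple of $\id$ plus $0\oplus\Delta_2$, where
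\begin{equation}\label{eq:Delta2}
\Delta_2=\epsilon\,e^{\rho-1}Q_0T_2,\qquad Q_0(\rho)=\int_0^\infty\frac{e^{y(\rho-1)}}{(1+y)^2}\,\dd y.
\end{equation}
We have $Q_0(1)=1$. The density $e^{-y}y^j/j!$ has mean $j+1$, so Jensen's inequality gives $[Q_0]_j\geq(j+2)^{-2}$.

\textit{Third pair.} Define
\begin{equation}\label{eq:Q}
Q=\epsilon Q_0-e^{1-\rho}D_2,\qquad Q_1=\sqrt e\,(D_1+D_2).
\end{equation}
Since $50>5e^2+3\sqrt e$, Eq.~\eqref{eq:coeff} shows that $Q+Q_1$ and $Q-Q_1$ have nonnegative, summable coefficients. As functions of $u\cdot u'$ they are thus positive semidefinite kernels on $U$. Let $\xi_+,\xi_-,\xi_2$ be centered Gaussian vectors indexed by $U$ with covariances $Q+Q_1$, $Q-Q_1$ and $Q$, independent of each other and of $g$. Then $\xi_1=(\xi_++\xi_-)/\sqrt2$ and $\xi_3=(\xi_+-\xi_-)/\sqrt2$ have covariance $Q$ and cross-covariance $Q_1$. With $R=\|\xi_1\|_\infty+\|\xi_2\|_\infty+\|\xi_3\|_\infty$, put
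\begin{equation}
M=R^2\,(1\oplus gg^\intercal),\qquad k_u=\frac{\xi_1(u)\cos(u\cdot g)+\xi_2(u)\sin(u\cdot g)+\xi_3(u)}{R}.
\end{equation}
The symmetry $\xi\to-\xi$ gives $\EE[Mk_u]=0$. We have $\EE M=\EE[R^2]\id$. All variances equal $Q(1)\leq\epsilon$, so the usual bound on Gaussian maxima gives $\EE R^2=O(\epsilon\ln(2|U|))=O(\epsilon s)$. For given $g$, the mean of $R^2k_uk_{u'}$ is
$$Q\cos((u-u')\cdot g)+Q_1\big[\cos(u\cdot g)+\cos(u'\cdot g)\big]+Q.$$
Hence $\EE[Mk_uk_{u'}]$ is a multiple of $\id$ plus $0\oplus\Delta_3$, where
\begin{equation}\label{eq:Delta3}
\Delta_3=-e^{\rho-1}QT_2-e^{-1/2}Q_1T_1.
\end{equation}

Equations~\eqref{eq:Delta1} and \eqref{eq:Delta2}--\eqref{eq:Delta3} give $\Delta_1+\Delta_2+\Delta_3=0$. This proves Eq.~\eqref{eq:goals}, with $w=1+O(\epsilon s)=1+O(s^{-\delta})$.

\textit{Rounding to qubits.} The mean $\bar x_u$ of $b$ qubit labels ranges over the grid $-1,-1+\delta,\dots,1$. We round with triangular dither~\cite{dither}, whose variance does not depend on the input. Write $(1-\delta)k_u=a+\delta t$, where $a$ is a nearest grid point. Then $|a|\leq1-\delta$ and $|t|\leq1/2$. Independently for each $u$, set $\bar x_u=a\pm\delta$ with probability $(t\pm\frac12)^2/2$, and $\bar x_u=a$ with probability $\frac34-t^2$. Let $x$ be a fixed configuration with these means. Then
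\begin{equation}\label{eq:dither}
\EE[\bar x_u|k]=(1-\delta)k_u,\qquad\EE[\bar x_u\bar x_{u'}|k]=(1-\delta)^2k_uk_{u'}+\frac{\delta^2}4\,1_{\{u=u'\}}.
\end{equation}
Define $M_x=\langle M\Pr(x|k)\rangle/w$. By Eqs.~\eqref{eq:goals} and \eqref{eq:dither}, these matrices sum to $\id$ and satisfy Eqs.~\eqref{eq:linear} and \eqref{eq:second} with $c=(1-\delta)c_1/w$. This is the stated value.
\end{proof}

\section{Few noise sources}

Gaussian rounding with a loss logarithmic in the number of constraints goes back to Refs.~\cite{NRT,CW}. Here we clip the Gaussian vector and then restore the constraint $Nk=0$, so that the loss depends on $m$ instead of $n$.

\begin{lemma}\label{lem:few}
If $m\geq1$, every $J$ of the quasi-static scenario satisfies $\gamma(J)\leq19\ln(m+1)$.
\end{lemma}
\begin{proof}
Take $y$, $\Sigma$ and $B$ from Sec.~\ref{sec:static}. Their construction does not require a normalized network. Put $Y=B\Sigma^{-1/2}$, with the inverse taken on the range of $\Sigma$. Then $NY=0$ and $SY=\Sigma^{1/2}$. The rows $Y_j=\EE_p[x_j\Sigma^{-1/2}y]$ have norm at most 1, by the Cauchy--Schwarz inequality.

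Let $g\in\RR^s$ be standard Gaussian and $t=2\sqrt{\ln(m+1)}$. Let $z_j$ be $Y_j\cdot g$ clipped to $[-t|Y_j|,t|Y_j|]$, and let $\zeta=Yg-z$. Then $\|z\|_\infty\leq t$ and
\begin{equation}
\EE[zg^\intercal]=qY,\qquad q=\Pr(|g_1|\leq t)\geq1-e^{-t^2/2}\geq\tfrac34,\qquad\EE\zeta_j^2\leq\EE(|g_1|-t)_+^2\leq e^{-t^2/2}.
\end{equation}

Auerbach's lemma states that a finite-dimensional normed space has a basis of unit vectors whose dual functionals have norm 1. We apply it to the row space of $N$ with the $\ell_1$ norm and extend the functionals by the Hahn--Banach theorem. This gives a basis of at most $m$ vectors $\ell_i$ and vectors $w_i$ with $\|\ell_i\|_1=\|w_i\|_\infty=1$ and $\ell_i\cdot w_j=\delta_{ij}$. Define
\begin{equation}
k=z-\sum_i(\ell_i\cdot z)w_i=z+\sum_i(\ell_i\cdot\zeta)w_i.
\end{equation}
Then $Nk=0$ and $\EE[kg^\intercal]=qY$, so $\EE[kk^\intercal]\geq q^2YY^\intercal$. By the triangle inequality,
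\begin{equation}
\varrho:=\big(\EE\|k\|_\infty^2\big)^{1/2}\leq t+me^{-t^2/4}\leq t+1.
\end{equation}
If $\varrho=0$, then $Y=0$ and $J=0$. Otherwise reweight the distribution of $k$ by $\|k\|_\infty^2/\varrho^2$ and probe the GHZ state with label $k/\|k\|_\infty\in\DFS$. By Eqs.~\eqref{eq:GHZ} and \eqref{eq:Sigma},
\begin{equation}
J_{\rm GHZ}=\frac{S\,\EE[kk^\intercal]S^\intercal}{\varrho^2}\geq\frac{q^2}{\varrho^2}\Sigma\geq\frac{9}{16(t+1)^2}J.
\end{equation}
Finally, $\frac{16}9(t+1)^2\leq\frac{16}{9}\big(2+1/\sqrt{\ln2}\big)^2\ln(m+1)\leq19\ln(m+1)$.
\end{proof}

\end{document}
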